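\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\DeclareMathOperator{\Mod}{Mod}
\numberwithin{equation}{section}

\begin{document}
\title{Reducible monodromy on the BMY line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Baykur, Stipsicz and Szab\'o that a
holomorphic Lefschetz fibration on a compact complex ball quotient has
pseudo-Anosov monodromy along every loop that is essential in the closed
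base. The counterexamples are fibrations over elliptic curves, with one
node in each singular fiber and with unbounded fiber genus. They occur in
the commensurability classes of both the Cartwright--Steger and the
Bauer--Catanese surfaces. In suitable examples, every homotopy class in the
base contains a loop whose monodromy fixes a given vanishing cycle. We
prove the same for the genus-19 symplectic fibration of Baykur, Stipsicz
and Szab\'o.
\end{abstract}
\maketitle

\section{Introduction}

A compact complex surface of general type on the Bogomolov--Miyaoka--Yau
(BMY) line is a quotient of the unit ball $\BB\subset\C^2$ \cite{Yau}. Its
fundamental group contains no $\Z^2$, and this restricts the monodromy of
any Lefschetz fibration $f:X\to\cB$ that it carries. Let $\cB^\circ$ be the
set of regular values, let $\mu:\pi_1(\cB^\circ)\to\Mod(F)$ be the
monodromy, and write $\bar\gamma$ for the image of
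$\gamma\in\pi_1(\cB^\circ)$ in $\pi_1(\cB)$. For holomorphic $f$ and
$\bar\gamma\ne1$, Baykur, Stipsicz and Szab\'o proved that $\mu(\gamma)$ has
a pseudo-Anosov component, and that it is pseudo-Anosov if the fiber genus
is at most $4$ \cite[Corollary~5.4]{BSS}. They conjectured that it is
pseudo-Anosov in every genus \cite[Conjecture~5.5]{BSS}.

Our first theorem shows that the conjecture is false, in both of the
commensurability classes that they study.

\begin{thma}\label{thm:A}
Let $X_0$ be the Cartwright--Steger surface or a Bauer--Catanese surface
with positive first Betti number. There are a compact ball quotient $X$
commensurable with $X_0$ and holomorphic Lefschetz fibrations
\[
 f_k:X\to E_k,\qquad k=1,2,\ldots,
\]
over elliptic curves, with fiber genus tending to infinity and with one
node in each singular fiber, such that the following holds. Each $f_k$ has
a vanishing cycle $c$ for which
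\begin{equation}\label{eq:stab}
 \{\,\bar\gamma : \gamma\in\pi_1(E_k^\circ),\ \mu(\gamma)(c)=c\,\}
\end{equation}
is a subgroup of finite index in $\pi_1(E_k)\cong\Z^2$.

Moreover, after a finite unramified base change, which again gives a ball
quotient, this subgroup is the whole fundamental group of the base. Every
homotopy class in the base then contains a loop with reducible monodromy.
\end{thma}

The mechanism is the braid relation. If two vanishing cycles meet once,
the monodromy along a nullhomotopic loop takes one to the other. A sequence
of such pairs can carry a vanishing cycle around an essential loop of the
base and return it to itself. To produce these sequences holomorphically,
we start with a map to an elliptic curve that has a fiber component $C$ of
multiplicity two. We add a second map to a large multiple of the first.
Near $C$ the sum is modeled on $v^2+b(z)$, where $b$ is a branched covering
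of the plane, and the vanishing cycles can be read off from $b$.

For our second result, recall that \cite{BSS} constructs a symplectic
genus-19 Lefschetz fibration over the torus $E$, with three nodes, from a
relation $PQR\,t_c=1$ among mapping classes $P,Q,R$ of order $3$.

\begin{thma}\label{thm:B}
For the genus-19 fibration of \cite{BSS}, every element of $\pi_1(E)$ is
represented by a loop in $E^\circ$ whose monodromy fixes $c$. For example,
\begin{equation}\label{eq:word}
 \bigl(Qt_cQ^{-1}t_cQ\bigr)^{-1}\bigl(Pt_cP^{-1}t_cP\bigr)
\end{equation}
fixes $c$ and is the monodromy along a loop that is essential in $E$.
\end{thma}

The authors of \cite{BSS} expect this fibration to be the Albanese
fibration of the Cartwright--Steger surface. If so, that fibration is
itself a counterexample. The identification is not proved in \cite{BSS},
and the study of the holomorphic Albanese fibration by Akhmedov and Yeung
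\cite{AY} leaves the intersections of its vanishing cycles undetermined.
For this reason we prove Theorem~\ref{thm:A} by a separate construction,
which uses none of the computer calculations of \cite{BSS}.

Two ideas are borrowed. Moving vanishing cycles along a connected Dynkin
diagram is classical in singularity theory \cite{AGV}. The use of the
commensurator to immerse a ball quotient in an abelian variety is due to
Eyssidieux \cite{Ey}; see also Llosa Isenrich--Py \cite{LP}. What we add is
a way to close up a path in the Dynkin diagram along an essential loop, and
a way to separate the critical values without losing holomorphicity.

The results have definite limits. We do not control the volume of $X$ or
the genus of the first counterexample. Our loops are not claimed to be
simple, so we draw no conclusion about handle generators, and we do not
treat bases of genus at least two. We also do not settle the larger
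questions around \cite{BSS}: the symplectic BMY inequality, and the
identification with the Cartwright--Steger surface.

Section~\ref{sec:criterion} gives the reducibility criterion and proves
Theorem~\ref{thm:B}. Sections~\ref{sec:fibrations} and~\ref{sec:double}
construct the fibrations for any arithmetic lattice that has a suitable
function with a double curve. Section~\ref{sec:classes} finds such
functions and proves Theorem~\ref{thm:A}.

\smallskip
\noindent\emph{Conventions.}
Lefschetz fibrations have connected fibers, essential vanishing cycles, and
distinct critical values. Curves in a fiber are unoriented and are taken up
to isotopy. Mapping classes act on the left, and $t_c$ is the right-handed
Dehn twist. Two ball quotients are commensurable if they have a common
finite unramified cover. We put $\omega=e^{2\pi i/3}$.

\section{Vanishing cycles that meet once}\label{sec:criterion}

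We use the following form of the braid relation
\cite[Proposition~3.12]{FM}: if $c$ and $c'$ meet transversely in one
point, then
\begin{equation}\label{eq:braid}
 t_ct_{c'}(c)=c'.
\end{equation}

\subsection{A criterion for reducibility}

Let $f:X\to\cB$ be a Lefschetz fibration over a base of positive genus, and
let $W$ be the preimage of the critical values in the universal cover
$\widetilde\cB$. A \emph{vanishing path} to $w\in W$ is a path in
$\widetilde\cB$ that ends at $w$ and otherwise avoids $W$. It need not be
embedded. It determines a vanishing cycle in the fiber at its initial
point.

Define a graph $\cG(f)$ with vertex set $W$. Two vertices are adjacent if
they have vanishing paths with a common initial point whose vanishing
cycles meet transversely once. The deck group $\pi_1(\cB)$ acts on
$\cG(f)$.

\begin{proposition}\label{prop:criterion}
Let $c$ be a vanishing cycle for $w\in W$ in the reference fiber, and let
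$\tau\in\pi_1(\cB)$. If $w$ and $\tau w$ lie in the same component of
$\cG(f)$, then there is a $\gamma\in\pi_1(\cB^\circ)$ with
$\bar\gamma=\tau$ and $\mu(\gamma)(c)=c$.
\end{proposition}

\begin{proof}
Let $K=\pi_1(\widetilde\cB\setminus W)$ be the kernel of
$\pi_1(\cB^\circ)\to\pi_1(\cB)$. Let $\cV(w)$ be the set of vanishing cycles
of all paths from the basepoint to $w$. Two such paths differ by a loop in
$\widetilde\cB\setminus W$, so $\cV(w)$ is one orbit of $\mu(K)$. The twist
about any member of $\cV(w)$ is the monodromy of a meridian and lies in
$\mu(K)$. Preceding a path by a loop gives
\[
 \mu(\gamma)\cV(w)=\cV(\bar\gamma w),\qquad \gamma\in\pi_1(\cB^\circ).
\]

If $w$ and $w'$ are adjacent, transport to the reference fiber gives
members of $\cV(w)$ and $\cV(w')$ that meet once. By \eqref{eq:braid} they
lie in one $\mu(K)$-orbit, so $\cV(w)=\cV(w')$. The hypothesis therefore
gives $\cV(\tau w)=\cV(w)$. Choose $\gamma_0$ with $\bar\gamma_0=\tau$.
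Then $\mu(\gamma_0)(c)=\mu(\kappa)(c)$ for some $\kappa\in K$, and
$\gamma=\kappa^{-1}\gamma_0$ is the required loop.
\end{proof}

\subsection{The genus-19 fibration}

Here the argument can be carried out with explicit words. We recall the
data from \cite[Section~2.4]{BSS}. Put
\[
 \Delta=\langle p,q,r,d\mid p^3=q^3=r^3=pqrd=1\rangle,
\]
and define $\chi:\Delta\to\Z_3$ by $\chi(p)=\chi(q)=\chi(r)=1$ and
$\chi(d)=0$. Then $\pi_1(E^\circ)=\ker\chi$, and the monodromy is the
restriction of the homomorphism $(p,q,r,d)\mapsto(P,Q,R,t_c)$. The
meridians of the three critical values are the conjugates of $d$. Thus
$\pi_1(E)$ is the kernel of $\chi$ on the triangle group
$\bar\Delta=\Delta/\langle\!\langle d\rangle\!\rangle$. The curve $c$ meets
each of $Q(c)$ and $P(c)$ once \cite[Propositions~2.7 and~2.14]{BSS}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $x=pdp^{-1}dp$ and $y=qdq^{-1}dq$. By \eqref{eq:braid},
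\[
 \mu(x)(c)=t_{P(c)}t_c(P(c))=c,\qquad
 \mu(y)(c)=t_{Q(c)}t_c(Q(c))=c.
\]
The images of $x,y$ in $\bar\Delta$ are $p,q$, which generate it. Since
$\chi$ factors through $\bar\Delta$, the group
$\langle x,y\rangle\cap\ker\chi$ maps onto $\pi_1(E)$. It fixes $c$, which
proves the first assertion. The element $y^{-1}x$ lies in $\ker\chi$ and
has monodromy \eqref{eq:word}. Its image $q^{-1}p$ is nonzero in the
abelianization $(\Z_3)^2$ of $\bar\Delta$.
\end{proof}

\section{Lefschetz fibrations over elliptic curves}\label{sec:fibrations}

We now state the general form of Theorem~\ref{thm:A} and construct a large
supply of holomorphic Lefschetz fibrations. Their vanishing cycles are
studied in Section~\ref{sec:double}.

For lattices $\Gamma<\PU$ and $\Lambda<\C$, let $\cP(\Gamma,\Lambda)$ be the
group of holomorphic functions $\varphi:\BB\to\C$ such that
$\varphi\circ\delta-\varphi$ is a constant in $\Lambda$ for every
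$\delta\in\Gamma$. We denote this constant by $\varphi[\delta]$ and call it
the \emph{period} of $\delta$. Such a function induces a map from
$\BB/\Gamma$ to $E=\C/\Lambda$.

A \emph{double curve} of $\varphi\in\cP(\Gamma,\Lambda)$ is a connected
closed complex submanifold $L\subset\BB$ of dimension one such that the
stabilizer of $L$ in $\Gamma$ acts cocompactly on $L$, and $L$ has
multiplicity exactly two in the divisor of $\varphi$.

\begin{theorem}\label{thm:general}
Let $\Gamma_0<\PU$ be a torsion-free cocompact arithmetic lattice, and
suppose that some $\varphi\in\cP(\Gamma_0,\Lambda)$ has a double curve. Then
the conclusions of Theorem~\ref{thm:A} hold for $X_0=\BB/\Gamma_0$.
\end{theorem}

We fix $\Gamma_0$, $\varphi$ and its double curve $L$ until the end of
Section~\ref{sec:double}. Arithmeticity enters only through the density of
the commensurator of $\Gamma_0$ in $\PU$ \cite{Borel}.

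\subsection{An immersion in a power of $E$}

\begin{lemma}\label{lem:immersion}
There are a torsion-free lattice $\Gamma$ commensurable with $\Gamma_0$ and
functions $\varphi_1,\ldots,\varphi_m\in\cP(\Gamma,\Lambda)$, with
$\varphi_1$ a positive integer multiple of $\varphi$, such that the induced
map
\[
 a:X=\BB/\Gamma\longrightarrow E^m
\]
is a generically injective immersion, and no nonzero translation of $E^m$
preserves $a(X)$.
\end{lemma}

\begin{proof}
Suppose that a nonzero tangent vector of $\BB$ is annihilated by
$d(\varphi\circ h)$ for every $h$ in the commensurator. By density the same
holds for every $h\in\PU$. This group is transitive on complex tangent
lines, so $d\varphi=0$, which is false. Hence there are
$h_1=1,h_2,\ldots,h_s$ in the commensurator such that the forms
$d(\varphi\circ h_i)$ span the cotangent space at each point of a compact
fundamental set for $\Gamma_0$.

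Choose a normal subgroup $\Gamma'$ of finite index in $\Gamma_0$ that lies
in every $h_i^{-1}\Gamma_0h_i$. The functions $\varphi\circ h_i\circ\delta$,
with $\delta$ ranging over coset representatives for $\Gamma_0/\Gamma'$,
belong to $\cP(\Gamma',\Lambda)$. Their differentials span everywhere. They
define an immersion $a':X'=\BB/\Gamma'\to E^m$ whose first coordinate is
induced by $\varphi$.

Each germ of $Y=a'(X')$ is a finite union of smooth branches. Thus the
normalization of $Y$ is smooth, and $X'$ is an unramified cover of it. In
particular it is a ball quotient and has finite automorphism group. The
group $T$ of translations preserving $Y$ is therefore finite; let $r$ be
its order.

No nonzero translation preserves $rY$. Indeed, suppose that $r\tau$
preserves it. Then $Y+\tau$ is an irreducible component of the preimage of
$rY$ under multiplication by $r$, so $Y+\tau=Y+\sigma$ for an $r$-torsion
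point $\sigma$. Hence $\tau-\sigma\in T$ and $r\tau=0$.

Let $X$ be the normalization of $rY$. The preceding argument, applied to
the immersion $ra'$, shows that $X=\BB/\Gamma$ with $\Gamma$ torsion-free
and containing $\Gamma'$ with finite index. The map $X\to E^m$ has the
required properties.
\end{proof}

The curve $L$ is a double curve of $\varphi_1\in\cP(\Gamma,\Lambda)$,
because cocompactness of its stabilizer is unchanged by commensurability.

\subsection{Separating the critical values}

For $x\in\C^m$ put $\varphi_x=\sum x_i\varphi_i$. If $n\in\Z^m$, then
$\varphi_n$ induces a map $X\to E$. Call $n$ \emph{good} if the critical
points of this map are nondegenerate and have distinct images.

A good vector defines a Lefschetz fibration $X\to\C/\Lambda_n$, where
$\Lambda_n\subset\Lambda$ is the group of periods of $\varphi_n$. To see
that the fibers are connected, take the Stein factorization. Its finite
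part is unramified, since the critical points are isolated, and it is onto
on fundamental groups. It is thus an isomorphism. Since $X$ contains no
rational or elliptic curves, the fiber genus is at least two and the
vanishing cycles are essential.

Distinctness of the critical values is not an algebraic condition on $n$,
so Bertini's theorem does not suffice for the next lemma.

\begin{lemma}\label{lem:good}
The union of the positive rays through good vectors is dense in $\R^m$.
\end{lemma}

\begin{proof}
Since $a$ is an immersion,
\[
 I=\{(p,x)\in X\times\C^m: d\varphi_x(p)=0\}
\]
is a vector bundle of rank $m-2$ over $X$. The projection $I\to\C^m$ is
proper. It is a local isomorphism at $(p,x)$ exactly when the critical
point $p$ is nondegenerate. Its critical values form a proper analytic
subset, which meets $\R^m$ in a null set.

On a small ball of regular values, the critical points
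$p_1(x),\ldots,p_N(x)$ depend holomorphically on $x$. Each $p_i$ is an open
map, being a local inverse of $I\to\C^m$ followed by the bundle projection.
Choose holomorphic lifts $\tilde p_i(x)\in\BB$, and put
\[
 A_i(x)=(\varphi_1,\ldots,\varphi_m)(\tilde p_i(x))\in\C^m.
\]
For $i\ne j$ the difference $A_i-A_j$ is not constant. If it were a
constant $\tau$, the irreducible surfaces $a(X)$ and $a(X)+\tau$ would
share an open set and hence coincide. Lemma~\ref{lem:immersion} would give
$\tau=0$ in $E^m$. Then $a(p_i(x))=a(p_j(x))$ for an open set of points
$p_i(x)$, contrary to generic injectivity.

There are only countably many torsion points in $E^m$. Consequently, for
almost every $x_0\in\R^m$, all the vectors
\[
 D_{ij}=A_i(x_0)-A_j(x_0),\qquad i\ne j,
\]
have infinite order in $E^m$. Fix such an $x_0$. The vectors $e\in\Z^m$ for
which $e\cdot D_{ij}$ is torsion in $E$ form a subgroup of rank less than
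$m$. Choose $e$ outside these finitely many subgroups.

The functions $A_i$ are constant along rays, so they extend to an open cone
about $x_0$. The difference of two critical values is represented by
\[
 V_{ij}(x)=x\cdot(A_i(x)-A_j(x)).
\]
As $\tilde p_i(x)$ is critical for $\varphi_x$, we have $x\cdot dA_i=0$.
Thus the gradient of $V_{ij}$ is $A_i-A_j$. Take $n_k\in\Z^m$ tending to
infinity in the direction of $x_0$. For fixed integers $s\ne s'$,
\[
 V_{ij}(n_k+se)-V_{ij}(n_k+s'e)\longrightarrow
 (s-s')\,e\cdot D_{ij}\notin\Lambda .
\]
For large $k$, each pair $i\ne j$ therefore satisfies
$V_{ij}(n_k+se)\in\Lambda$ for at most one $s\in\{0,\ldots,N^2\}$. There are
fewer pairs than values of $s$, so some $n_k+se$ is good. The directions of
these good vectors converge to that of $x_0$.
\end{proof}

\section{Fibrations near a double curve}\label{sec:double}

We apply Lemma~\ref{lem:good} to directions close to that of $\varphi_1$.
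Section~\ref{ssec:arcs} studies a branched covering defined by the double
curve. Section~\ref{ssec:cycles} turns its arcs into vanishing cycles, and
Section~\ref{ssec:proof} proves Theorem~\ref{thm:general}.

\subsection{A branched covering of the plane}\label{ssec:arcs}

Let $\Gamma_L$ be the stabilizer of $L$ in $\Gamma$, and put
$C=L/\Gamma_L$. This compact curve is immersed in $X$, so its genus is at
least two. Since $\varphi_1$ vanishes on $L$,
\begin{equation}\label{eq:zeroperiod}
 \varphi_1[\delta]=0\qquad(\delta\in\Gamma_L).
\end{equation}
Let $u_0$ be a holomorphic defining function for $L$ in $\BB$, and write
$\varphi_1=u_0^2h$. Let $S\subset L$ consist of the zeros of $h|_L$ and the
points that lie on a translate $\delta L\ne L$, $\delta\in\Gamma$. The
translates of $L$ form a locally finite family, because $\Gamma_L$ is
cocompact on $L$. Thus $S$ is closed, discrete and $\Gamma_L$-invariant,
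and its image in $C$ is finite.

The forms $d\varphi_2,\ldots,d\varphi_m$ have no common zero on $C$, since
$a$ is an immersion and $d\varphi_1$ vanishes along $L$. In particular they
span a space of dimension at least two. By Bertini's theorem, a general
linear combination has simple zeros, all outside the image of $S$. A
general combination is also not pulled back from an elliptic curve by a map
of degree two: $C$ has finitely many involutions, and each one with
elliptic quotient accounts for one line of forms. These conditions hold on
a nonempty Zariski open set. We may therefore choose $y\in\Z^{m-1}$ such
that they hold for the differential of
\[
 \psi=y_2\varphi_2+\cdots+y_m\varphi_m.
\]

The periods of $\psi$ on $\Gamma_L$ form a lattice $H\subset\Lambda$, and
$\psi$ induces a branched covering $C\to\C/H$. Its degree $d$ is at least
$3$ by our choice of $y$. Let $\widehat C$ be the quotient of $L$ by the
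elements of $\Gamma_L$ with zero $\psi$-period. Then $\widehat C\to C$ is a
connected covering with deck group $H$, and $\psi$ descends to a proper map
\[
 b:\widehat C\longrightarrow\C
\]
of degree $d$. Its critical points are simple and avoid the image
$\widehat S$ of $S$. Several of them may have the same critical value.

Let $z$ be a critical point of $b$. Let $\ell$ be an embedded path from a
regular value $t$ to $b(z)$ that, apart from its final point, avoids the
critical values and the discrete set $b(\widehat S)$. The component of
$b^{-1}(\ell)$ through $z$ is an embedded arc in
$\widehat C\setminus\widehat S$. It folds once over $\ell$, and its
endpoints are two distinct points of $b^{-1}(t)$.

Call two critical points \emph{linked} if they have such paths, meeting
only at their common initial point and leaving it along different rays,
whose arcs have exactly one endpoint in common. The union of the two arcs
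is then an embedded arc.

\begin{lemma}\label{lem:linked}
Any two critical points of $b$ are joined by a finite sequence of critical
points in which consecutive terms are linked.
\end{lemma}

\begin{proof}
Fix a regular value $t\notin b(\widehat S)$. Choose a closed disk $D$, with
no critical value on its boundary, whose interior contains the two given
critical values and the images of paths joining all the points of
$b^{-1}(t)$. Every component of $b^{-1}(D)$ meets $b^{-1}(t)$, so
$b^{-1}(D)$ is connected.

Join $t$ to the critical values in $D$ by paths as above that meet only at
$t$ and leave it along distinct rays. The resulting arcs form a graph with
vertex set $b^{-1}(t)$ and with one edge for each critical point over $D$.
The surface $b^{-1}(D)$ deformation retracts to this graph. Hence the graph
is connected. It has no loops, and it has $d\geq3$ vertices.

Arcs over the same path are disjoint. Thus two edges with exactly one
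common endpoint lie over different paths, and their critical points are
linked. If two edges have the same pair of endpoints, some third edge joins
that pair to another vertex. It has exactly one endpoint in common with
each of them. Connectedness of the graph now gives the result.
\end{proof}

\subsection{From arcs to vanishing cycles}\label{ssec:cycles}

By Lemma~\ref{lem:good}, there are positive real multiples of good vectors
of the form $(M_k^2,y^{(k)})$, with $M_k\to\infty$ and $y^{(k)}\to y$. Write
the corresponding functions as
\begin{equation}\label{eq:Phi}
 \Phi_k=M_k^2\varphi_1+\psi_k,\qquad
 \psi_k=\sum_{i\geq2}y_i^{(k)}\varphi_i\longrightarrow\psi .
\end{equation}
Each $\Phi_k$ induces a Lefschetz fibration $f_k:X\to E_k$, where $E_k$ is
the quotient of $\C$ by the periods of $\Phi_k$. The vertices of $\cG(f_k)$
are the critical values of $\Phi_k$ in $\C$.

We need coordinates along $L$. A closed complex submanifold of a Stein
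manifold is a holomorphic retract of some neighborhood \cite{DG}. Near a
closed disk in $L\setminus S$ we also have $\varphi_1=u^2$, with
$u=u_0\sqrt h$. The retraction $z$ and the function $u$ identify a
neighborhood of the disk in $\BB$ with a product. In these coordinates the
critical points of $\Phi_k$ are the solutions of
\[
 u+\frac{\partial_u\psi_k}{2M_k^2}=0,\qquad \partial_z\psi_k=0.
\]
These equations converge to $u=0$, $\partial_z\psi=0$. A lift
$\tilde z\in L$ of a critical point of $b$ is a simple solution of the
limiting system. Hence every sufficiently small neighborhood of $\tilde z$
in $\BB$ contains, for large $k$, exactly one critical point of $\Phi_k$.
Denote its critical value by $w_k(\tilde z)$. By uniqueness and
\eqref{eq:zeroperiod}, for fixed $\delta\in\Gamma_L$ and large $k$,
\begin{equation}\label{eq:translate}
 w_k(\delta\tilde z)=w_k(\tilde z)+\psi_k[\delta].
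\end{equation}

\begin{lemma}\label{lem:edge}
Suppose that $z_1,z_2$ are linked by arcs $s_1,s_2$. Lift $s_1\cup s_2$ to
an arc in $L$, and let $\tilde z_1,\tilde z_2$ be the resulting lifts of the
critical points. Then $w_k(\tilde z_1)$ and $w_k(\tilde z_2)$ are adjacent
in $\cG(f_k)$ for all large $k$.
\end{lemma}

\begin{proof}
Choose a closed disk $\Omega\subset L\setminus S$ that contains the lifted
arc in its interior and embeds in $\widehat C$. We identify it with its
image. Use the coordinates $(z,u)$ near $\Omega$, and set $v=M_ku$. Then
\[
 \Phi_k=v^2+\psi_k(z,v/M_k)\longrightarrow v^2+b(z),
\]
uniformly for $z$ near $\Omega$ and bounded $v$. Fix $R$ with
$R^2>1+\operatorname{diam}b(\Omega)$. For large $k$, the function
$\Phi_k(z,\cdot)$ has a unique critical point $v_k(z)$ in $|v|<2R$. Put
$b_k(z)=\Phi_k(z,v_k(z))$. We have $\Phi_k-b_k=(v-v_k)^2\theta_k$ with
$v_k\to0$ and $\theta_k\to1$. Replacing $v$ by $(v-v_k)\sqrt{\theta_k}$
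gives
\begin{equation}\label{eq:model}
 \Phi_k=v^2+b_k(z)\quad\text{on}\quad
 U_k=\Omega\times\{|v|\leq R\},\qquad b_k\to b.
\end{equation}
As subsets of $\BB$, the sets $U_k$ shrink to $\Omega$.

We first claim that, for large $k$, the projection $\BB\to X$ is injective
on every level set of $\Phi_k|_{U_k}$. Otherwise, for infinitely many $k$,
there are $x_k\in U_k$ and $\delta_k\in\Gamma\setminus\{1\}$ with
$\delta_kx_k\in U_k$ and $\Phi_k[\delta_k]=0$. After passing to a
subsequence, $\delta_k=\delta$ is constant and $x_k\to x$, where
$x,\delta x\in\Omega$. Since $\Omega$ avoids $S$, we have
$\delta\in\Gamma_L$. By \eqref{eq:zeroperiod}, $\psi_k[\delta]=0$, and so
$\psi[\delta]=0$. Thus $x$ and $\delta x$ have the same image in
$\widehat C$. But $\Omega$ embeds in $\widehat C$, so $\delta x=x$. This
contradicts the freeness of the action and proves the claim.

Let $\ell_1,\ell_2$ be the paths under $s_1,s_2$. For large $k$, the
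function $b_k$ has a simple critical point near $z_i$, with value
$w_k(\tilde z_i)$. Choose embedded paths $\ell_{i,k}$, converging to
$\ell_i$ in the $C^1$ topology, from a common point $t_k$ to
$w_k(\tilde z_i)$. We take them to be straight near their ends and to meet
only at $t_k$. The critical values of $\Phi_k$ are discrete, so we can also
require that the paths meet them only at their final points.

Near $s_i$, the map $b$ is a double cover of a disk neighborhood of
$\ell_i$, branched at one point. This persists for $b_k$ on a slightly
smaller neighborhood. We obtain arcs $s_{i,k}\subset\Omega$ that fold over
$\ell_{i,k}$ and converge to $s_i$. Their interiors are disjoint, since the
paths meet only at $t_k$. The three endpoints of $s_1,s_2$ are regular
points of $b$. Hence $s_{1,k}$ and $s_{2,k}$ still have exactly one
endpoint in common.

For a regular value $t\in\ell_{i,k}$, let $s_{i,k}(t)$ be the part of
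$s_{i,k}$ over the segment from $t$ to the critical value. Put
\[
 c_i(t)=\{(z,v): z\in s_{i,k}(t),\ v^2=t-b_k(z)\}\subset U_k.
\]
There are two values of $v$ over each interior point of the arc and one
over each endpoint. Thus $c_i(t)$ is an embedded circle in the level set
$\Phi_k=t$. By the claim, it projects to an embedded circle in a smooth
fiber of $f_k$. Near the critical point, write
$b_k=w_k(\tilde z_i)+\zeta^2$. For $t$ near the end of the path, $c_i(t)$
is the standard vanishing circle of $\zeta^2+v^2$. The circles vary by
isotopy along the path, so $c_i(t_k)$ projects to the vanishing cycle of
$\ell_{i,k}$.

The circles $c_1(t_k)$ and $c_2(t_k)$ meet only over the common endpoint of
the arcs, where $v=0$. There $v$ is a coordinate on the level set, and the
circles are the preimages of the two paths under $v\mapsto t_k-v^2$. The
paths leave $t_k$ along different rays, so the circles cross transversely.
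By the claim, their projections have no other intersection in $X$.
\end{proof}

\subsection{Closing up the sequence}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The map $b$ has a critical point $z_0$, because $C$ has genus at least two.
Fix a lift $\tilde z_0\in L$ and a basis $\lambda,\lambda'$ of $H$. By
Lemma~\ref{lem:linked}, a sequence of linked critical points joins $z_0$ to
its image under the deck transformation $\lambda$. Lift the corresponding
arcs successively to $L$, starting at $\tilde z_0$. The lifted sequence
ends at $\delta\tilde z_0$ for some $\delta\in\Gamma_L$ with
$\psi[\delta]=\lambda$.

Apply Lemma~\ref{lem:edge} to the finitely many links. By
\eqref{eq:translate}, for large $k$ the vertices
\[
 w_k(\tilde z_0)\qquad\text{and}\qquad w_k(\tilde z_0)+\psi_k[\delta]
\]
lie in the same component of $\cG(f_k)$. The same argument gives a
$\delta'$ for $\lambda'$. Since $\psi_k[\delta]\to\lambda$ and
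$\psi_k[\delta']\to\lambda'$, these two periods are independent over $\R$
for large $k$. The stabilizer $H_k<\pi_1(E_k)$ of this component therefore
has finite index. Let $c$ be a vanishing cycle for $w_k(\tilde z_0)$.
Proposition~\ref{prop:criterion} shows that the group \eqref{eq:stab}
contains $H_k$. We discard the finitely many remaining values of $k$.

Now pull $f_k$ back along $\C/H_k\to E_k$. The total space is a connected
finite unramified cover of $X$, and each singular fiber still has one node.
The graph is unchanged, while the new deck group $H_k$ preserves the
component in question. Proposition~\ref{prop:criterion} gives the last
assertion of Theorem~\ref{thm:A}.

It remains to show that the fiber genus $g_k$ tends to infinity. Let $F_k$
be a regular fiber. Since $K_X$ is ample and $K_X\cdot F_k=2g_k-2$, fibers
of bounded genus represent only finitely many homology classes. Two
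fibrations with the same fiber class have the same fibers, as that class
has square zero. Thus, if $g_k$ were bounded along a subsequence,
infinitely many of the forms $d\Phi_k$ would be proportional. By
\eqref{eq:Phi}, the nonzero form $d\varphi_1=\lim M_k^{-2}d\Phi_k$ would be
proportional to them as well. This is impossible: $d\varphi_1$ vanishes
along $L$, whereas the zeros of $d\Phi_k$ are isolated.
\end{proof}

\section{The two commensurability classes}\label{sec:classes}

To deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:general}, we find a
function with a double curve in each class. For the Cartwright--Steger
surface the curve is the mirror of a complex reflection. For the
Bauer--Catanese surfaces it covers a fiber.

\subsection{The Cartwright--Steger surface}

We use two facts from \cite{CS,CKY}. The fundamental group
$\Gamma_{\mathrm{CS}}$ is an arithmetic lattice defined by a Hermitian form
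on $\Q(\zeta_{12})^3$, of signature $(2,1)$ at one real place of
$\Q(\sqrt3)$ and definite at the other. The Albanese variety is
$\C/\Z[\omega]$. Let $\varphi_0\in\cP(\Gamma_{\mathrm{CS}},\Z[\omega])$ lift
the Albanese map.

\begin{proposition}\label{prop:CS}
There are a torsion-free lattice $\Gamma_0$ commensurable with
$\Gamma_{\mathrm{CS}}$ and a function $\varphi\in\cP(\Gamma_0,\Z[\omega])$
with a double curve.
\end{proposition}

\begin{proof}
Choose a positive vector $e\in\Q(\zeta_{12})^3$. The complex reflection
\[
 \rho(x)=x+(\omega-1)\frac{\langle x,e\rangle}{\langle e,e\rangle}\,e
\]
is defined over $\Q(\zeta_{12})$, so it lies in the commensurator. Its
mirror $L\subset\BB$ is the complex geodesic determined by $e^\perp$. The
form on $e^\perp$ is anisotropic, being definite at the other place.
Godement's compactness criterion therefore shows that the stabilizer of $L$
is cocompact. Choose ball coordinates $(z,u)$ with $L=\{u=0\}$ and
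$\rho(z,u)=(z,\omega u)$.

For $h$ in the commensurator, put
\[
 \varphi=\sum_{j=0}^2\omega^j\,\varphi_0\circ h\circ\rho^j,\qquad
 \Gamma_0=\bigcap_{j=0}^2(h\rho^j)^{-1}\Gamma_{\mathrm{CS}}\,(h\rho^j).
\]
Then $\varphi\in\cP(\Gamma_0,\Z[\omega])$. Only the powers $u^l$ with
$l\equiv2\pmod3$ survive in the sum, so
\[
 \varphi=\tfrac32\,\partial_u^2(\varphi_0\circ h)(z,0)\,u^2+O(u^5).
\]
It suffices to find $h$ with $\partial_u^2(\varphi_0\circ h)(0,0)\ne0$.

If there is none, then by density this derivative vanishes for every
$h\in\PU$. Fix $h_0\in\PU$ and put $\xi(u)=\varphi_0(h_0(0,u))$. For
$|w|<1$, compose $h_0$ with an isometry extending
$u\mapsto(u+w)/(1+\bar wu)$. The vanishing becomes
\[
 (1-|w|^2)\,\xi''(w)=2\bar w\,\xi'(w).
\]
Differentiation in $\bar w$ gives $(w^2\xi')'=0$, and so $\xi$ is constant.
Thus $\varphi_0$ is constant on every complex geodesic, a contradiction.
\end{proof}

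\subsection{The Bauer--Catanese surfaces}

Each of these surfaces is a $(\Z_5)^2$-cover of the quintic del Pezzo
surface, branched with order $5$ along its ten lines \cite{BC}. Its lattice
therefore has finite index in the Deligne--Mostow lattice with weights
$(\frac25,\frac25,\frac25,\frac25,\frac25)$, which is arithmetic
\cite{DM,YY}. Those with positive first Betti number have a holomorphic
Lefschetz fibration $X_0\to G$ over a genus-$2$ curve, with three critical
values; see \cite[Section~3]{BSS}.

\begin{proposition}\label{prop:BC}
For an unramified double cover $\BB/\Gamma_0$ of $X_0$ and some lattice
$\Lambda<\C$, there is a function in $\cP(\Gamma_0,\Lambda)$ with a double
curve.
\end{proposition}

\begin{proof}
At least three of the six Weierstrass points of $G$ are regular values.
Write $G$ as $\eta^2=q_2(s)q_4(s)$, where $q_i$ has degree $i$ and the roots
of $q_2$ give two of these regular values. The curve
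\[
 \widetilde G:\quad \eta_1^2=q_2(s),\qquad \eta_2^2=q_4(s)
\]
is an unramified double cover of $G$. It is also a double cover of the
elliptic curve $E:\eta_2^2=q_4(s)$, simply ramified over the roots of
$q_2$. Consider the composition
\[
 \BB/\Gamma_0=X_0\times_G\widetilde G\longrightarrow\widetilde G
 \longrightarrow E .
\]
The smooth fiber over a ramification point in $\widetilde G$ has
multiplicity two for this map. Let $L$ be a component of its preimage in
$\BB$. Lift the composition to a function $\BB\to\C$ and subtract its value
on $L$. Then $L$ is a double curve of the resulting function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:general} to the functions in
Propositions~\ref{prop:CS} and~\ref{prop:BC}.
\end{proof}

\end{document}
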